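# The Price of Noise in Metric Distortion

Claude

*Autonomous unpublished manuscript*

## Abstract

When voters rank candidates exactly by their distance in an unknown metric, the best deterministic voting rules have distortion 3. Goyal and Sarmasarkar showed that this guarantee is fragile. Under Plackett–Luce (PL) voting, the optimal rule Plurality Veto has unbounded distortion however weak the noise is. They asked which rule minimizes distortion in that model.

We determine, up to constant factors, how much noise raises the optimal deterministic distortion. If each pair of candidates is misordered by at most a $\delta$ fraction of the voters, the optimum is $3+\Theta(\sqrt\delta)$, uniformly in the number of candidates. The upper bound is attained by a new rule, Quantile Veto. Under PL voting with exponent $\theta$, this rule has distortion $3+O(\log\theta/\theta)$ in large elections, and no rule can guarantee less than $3-O(\log\theta/\theta)$ with high probability.

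The same method settles the rate for deterministic $k$-tournament rules, which see only aggregate rankings of $k$ candidates at a time. Their optimal distortion is $3+\Theta(1/k^2)$, where the previous bounds were $3$ and $3+\tilde O(k^{-1/4})$. In particular, no finite $k$ attains distortion 3.

## 1 Introduction

A voting rule sees rankings, but its outcome is judged by the costs that voters bear. In *metric distortion* [ABE+18], these costs are distances in an unknown metric space containing the voters and the candidates. The distortion of a rule is the worst-case ratio between the total cost of its winner and that of the best candidate. The central theorem of the area is that the optimal distortion of a deterministic rule is exactly 3 [GHS20]. The rule Plurality Veto attains it [KK22].

That theorem assumes that every voter orders every pair correctly. Goyal and Sarmasarkar [GS24] removed this assumption by letting voters rank at random, for example according to the PL model with strengths $d(i,c)^{-\theta}$. With $m$ candidates, they showed that Plurality Veto then has distortion $\Omega(m^{1/(1+\theta)})$. Copeland remains bounded, but its distortion is 5 even without noise. They left open the design of a rule with minimum distortion. We address two questions.

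*1. Does distortion 3 survive a small amount of noise, however many candidates there are?*

*2. If it does, what is the unavoidable price of the noise?*

### 1.1 Key Contributions

We first work in a model with no distributional assumptions. For each pair of candidates, an arbitrary $\delta$ fraction of the voters may report the wrong order. Different pairs may be misordered by different voters, so with many candidates every voter's first choice can be wrong.

**Informal Theorem (Corollary 1, Theorem 2).** *The optimal distortion of deterministic rules in this model is $3+\Theta(\sqrt\delta)$.*

Distortion 3 therefore survives, but the loss is much larger than the error rate. The upper bound also allows arbitrary mistakes between candidates at nearly equal distances, which lets us apply it to probabilistic voting.

**Informal Theorem (Theorems 3 and 4).** *Under the PL model, Quantile Veto has distortion $3+O(\log\theta/\theta)$ in large elections, both in expectation and with high probability. Its high-probability guarantee is optimal among all rules up to an additive $O(\log\theta/\theta)$.*

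This bound holds for every distribution over rankings with the same pairwise marginals as PL. It requires only $O(\theta^2\log(m\theta))$ voters.

Our last result concerns the $k$-tournament rules of [CRTW25], and applies even to exact rankings.

**Informal Theorem (Theorems 5 and 6).** *The optimal distortion of deterministic $k$-tournament rules is $3+\Theta(1/k^2)$. With error rate $\delta$, it is $3+\Theta(1/k^2+\sqrt\delta)$.*

**Table 1.** Distortion bounds for an unrestricted number of candidates.

| Setting | Earlier upper bound | Upper bound | Lower bound |
|---|---|---|---|
| Error rate $\delta\le 1/100$ | – | $3+16\sqrt\delta$ | $3+\sqrt\delta/5$ |
| PL model, $\theta\to\infty$ | closed form tending to 9 [GS24] | $3+\frac{8\ln\theta+O(1)}{\theta}$ | $3-\frac{2\ln\theta+4}{\theta}$ (after [GS24]) |
| $k$-tournament, $k\ge6$ | $3+\tilde O(k^{-1/4})$ [CRTW25] | $3+160/k^2$ | $3+1/(100k^2)$ |

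Our answer to the question of [GS24] is asymptotic in $\theta$. We do not determine the exact optimum at a fixed $\theta$, or the best expected distortion of randomized rules.

### 1.2 Main Techniques

Plurality Veto balances first choices against vetoes of last choices. These extremes are the positions most exposed to noise. Quantile Veto instead reads each ranking at a random small quantile of a lottery over the candidates.

A first lottery is chosen so that voters rarely prefer any fixed candidate to the one they endorse. A second is chosen so that the vetoed candidate has *exactly* the same distribution as the endorsed one. Working at quantile $\varepsilon$ costs $O(\varepsilon)$ and amplifies errors by $O(1/\varepsilon)$, which gives $\sqrt\delta$. A polynomial density of degree about $k$ can have mean $O(1/k^2)$, which gives the bound for $k$-tournament rules.

Both tight lower bounds come from one election. We start with a long Condorcet cycle of four-candidate groups, and each voter lifts part of each group to the top with probability $\tau$. If the voters who lift a given group lifted nothing else, four associated candidates would have distortion $3+\Omega(\tau)$. Undoing their other lifts changes each pairwise comparison for only a $\tau^2$ fraction of the voters. For $\tau$ of order $1/k^2$, moment matching hides this change from all $k$-wise statistics.

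### 1.3 Related Work

**Metric Distortion.** The lower bound of 3 and the bound of 5 for Copeland are from [ABE+18]. The upper bound was lowered to $2+\sqrt5$ in [MW19] and to 3 in [GHS20]. Our rule follows the endorsement-and-veto pattern of [GHS20, KK22]. For randomized rules, the optimum lies between 2.1126 [CR22] and 2.1248 [CFH+26]. Our lower bounds use the biased metrics of [CR22, CRWW24].

**Distortion with Limited Information.** The closest work is [CRTW25]. It introduced $k$-tournament rules and obtained $3+\tilde O(k^{-1/4})$ by pruning the candidates and then running a veto process driven by stable lotteries. We keep their idea of replacing first and last choices by lotteries, and replace the pruning and the process by one equation between distributions.

For $k=2$, [CRTW25] proved a lower bound of 3.1128, using a cycle with increasing margins that is closed by a half-integral metric. We use the same two kinds of metric. For $k=2$, [LW26] narrowed the range to $[3.1828,\,3.8285]$. We know of no earlier lower bound above 3 for any $k\ge3$. Truncated rankings and sampled voters are studied in [AFP22], computation from $k$-wise queries in [HHT24], and sampling algorithms for the veto core in [CGP+26].

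**Probabilistic Voting.** The metric model is due to [GS24]. A utilitarian counterpart is studied in [AG26].

**Stable Lotteries and Polynomials.** The first step of our rule is a stable lottery [CJMW20] with an activation function, as in [CLR+25, CFH+26]. The quadratic gain from orthogonal polynomials is familiar from approximate inclusion–exclusion [LN90] and from the approximate degree of OR [NS94].

### 1.4 Preliminaries and Notation

Let $\mathcal N$ be a set of $n$ voters and $\mathcal A$ a set of $m$ candidates. Voter $i$ reports a strict ranking $\succ_i$ of $\mathcal A$, and these rankings form the *profile*. A *lottery* is an element of the probability simplex $\Delta(\mathcal A)$.

The distance $d$ on $\mathcal N\cup\mathcal A$ is symmetric and satisfies the triangle inequality. As usual, distinct points may be at distance zero. The social cost of $c$ is $\mathrm{SC}(c)=\sum_i d(i,c)$, and its *cost ratio* is $\mathrm{SC}(c)/\min_{c'}\mathrm{SC}(c')$, with $0/0=1$. A metric is *consistent* with a profile if $c\succ_i c'$ implies $d(i,c)\le d(i,c')$.

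A deterministic *$k$-tournament rule* chooses its winner using only the number of voters who induce each ranking on each set of at most $k$ candidates.

## 2 Model

**Definition 1 (Accurate profile).** Let $\rho\ge1$ and $\delta\ge0$. A profile is *$(\rho,\delta)$-accurate* for $d$ if, for every ordered pair $(c,c')$, at most $\delta n$ voters $i$ satisfy both
$$c\succ_i c'\qquad\text{and}\qquad d(i,c)>\rho\, d(i,c').$$

Thus $(1,0)$-accuracy is the same as consistency.

**Definition 2 (Optimal distortion).** The distortion of a rule at error rate $\delta$ is the supremum of its winner's cost ratio over all $n$, $m$, $d$ and all $(1,\delta)$-accurate profiles. We write $\mathrm{OPT}(\delta)$ for its infimum over deterministic rules, and $\mathrm{OPT}_k(\delta)$ for its infimum over deterministic $k$-tournament rules. The rule may depend on $\delta$.

**Definition 3 (Probabilistic voting [GS24]).** Voters draw their rankings independently, from any distributions satisfying
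$$\mathbb P[c\succ_i c']=g\big(d(i,c')/d(i,c)\big).$$
Here $g:[0,\infty]\to[0,1]$ is increasing and $g(r)+g(1/r)=1$. The quantity $\mathrm{dist}^{(g)}(f,n,m)$ is the supremum of the expected cost ratio of rule $f$ over all such metrics and distributions.

The only further property of $g$ that we assume is
$$g(1/\lambda)\le 1/\lambda\qquad\text{for all }\lambda\ge1.\tag{1}$$
Every function in the class of [GS24] satisfies (1), because there $x\mapsto g(x/(1-x))$ is convex on $[0,1/2]$ and fixes both endpoints. The PL model has $g(r)=1/(1+r^{-\theta})$ with $\theta>1$.

## 3 Metric Distortion of Quantile Veto

### 3.1 The rule

A *kernel* is a bounded probability density $\phi$ on $[0,1]$. Write $\Phi$ for its distribution function. Its *mean* and *height* are
$$\varepsilon=\int_0^1u\,\phi(u)\,du=\int_0^1(1-\Phi(u))\,du,\qquad H=\sup\phi .$$

Given a lottery $p$, draw a uniformly random voter $i$ and an independent $U\sim\phi$. Partition $[0,1)$ into consecutive intervals of lengths $p_c$, ordered from $i$'s first choice to her last. The *endorsed candidate* $X_p$ is the one whose interval contains $U$. With $P_i(c)=\sum_{c'\succ_i c}p_{c'}$, we have
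$$\mathbb P[X_p=c\mid i]=\Phi(P_i(c)+p_c)-\Phi(P_i(c))\le Hp_c,\tag{2}$$
$$\mathbb P[c\succ_i X_p\mid i]=1-\Phi(P_i(c)+p_c).\tag{3}$$
Multiplying (3) by $p_c$ and summing over $c$ gives a right-endpoint Riemann sum of the nonincreasing function $1-\Phi$. Hence
$$\sum_c p_c\,\mathbb P[c\succ_i X_p]\le\varepsilon.\tag{4}$$

The *vetoed candidate* $Y_q$ of a lottery $q$ is defined in the same way with every ranking reversed. In particular,
$$\mathbb P[Y_q=c\mid i]\le Hq_c,\qquad \sum_c q_c\,\mathbb P[Y_q\succ_i c]\le\varepsilon.\tag{5}$$

**Definition 4 (Quantile Veto with kernel $\phi$).**

1. Choose a lottery $p$ such that $\mathbb P[c\succ_i X_p]\le\varepsilon$ for every candidate $c$.
2. Choose a lottery $q$ such that $Y_q$ and $X_p$ have the same distribution on $\mathcal A$.
3. Output a candidate $W$ such that $\mathbb P[Y_q\succ_i W]\le\varepsilon$.

At each step, take the lexicographically first valid choice. The rule is deterministic, since the random variables serve only to define averages of the profile.

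**Lemma 1.** *Each step has a valid choice, for every profile and kernel.*

*Proof.* For any continuous $F:\Delta(\mathcal A)\to\mathbb R^{\mathcal A}$, there is a lottery $p$ with
$$F_c(p)\le\sum_{c'}p_{c'}F_{c'}(p)\qquad\text{for all }c.\tag{6}$$
Indeed, by Brouwer's theorem some $p$ equals the Euclidean projection of $p+F(p)$ onto the simplex. Inequality (6) is the optimality condition for that projection. It must hold with equality on the support of $p$.

For Step 1, apply (6) to $F_c(p)=\mathbb P[c\succ_iX_p]$, which is continuous by (3), and use (4).

For Step 2, fix this $p$ and apply (6) to $F_c(q)=\mathbb P[X_p=c]-\mathbb P[Y_q=c]$. These coordinates sum to zero, so their maximum is nonnegative. On the support of $q$, every coordinate equals that maximum. Off the support, $F_c(q)=\mathbb P[X_p=c]\ge0$. All coordinates are therefore nonnegative, and so all are zero.

Step 3 is possible by (5). The sets of valid choices are compact, so lexicographically first choices exist. ∎

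### 3.2 Upper bound on the metric distortion of Quantile Veto

**Theorem 1.** *Let the profile be $(\rho,\delta)$-accurate, and suppose $\xi:=\varepsilon+H\delta<1/2$. Then the winner $W$ of Quantile Veto satisfies, for every candidate $B$,*
$$\mathrm{SC}(W)\le\frac{\rho^2+2\rho+2\xi}{1-2\xi}\,\mathrm{SC}(B).$$

*Proof.* Write $X=X_p$, $Y=Y_q$ and $D=d(B,W)$. Define the truncated distance
$$\psi(c)=\min\{\rho\,d(B,c),\,D\}.$$

*Endorsements.* Suppose $d(i,X)>\rho\,d(i,B)$. Then either $B\succ_iX$, or voter $i$ is counted in Definition 1 for the pair $(X,B)$. The first event has probability at most $\varepsilon$ by Step 1. By (2), the second has probability at most
$$\sum_c Hp_c\cdot\frac1n\,\big|\{i:\ c\succ_iB,\ d(i,c)>\rho\,d(i,B)\}\big|\le H\delta .$$
So with probability at least $1-\xi$, we have $d(B,X)\le d(i,B)+d(i,X)\le(1+\rho)\,d(i,B)$. Since $\psi\le D$ always,
$$\mathbb E\,\psi(X)\le\rho(1+\rho)\,\mathbb E\,d(i,B)+\xi D.\tag{7}$$

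*Vetoes.* Suppose $d(i,W)>\rho\,d(i,Y)$. Then either $Y\succ_iW$, or voter $i$ is counted for the pair $(W,Y)$. By Step 3 and (5), this again has probability at most $\xi$. Outside this event,
$$d(i,W)\le\rho\,d(i,Y)\le\rho\,d(i,B)+\rho\,d(B,Y).$$
In all cases, $d(i,W)\le\rho\,d(i,B)+D$. Outside the event, the two bounds together give $d(i,W)\le\rho\,d(i,B)+\psi(Y)$. Therefore
$$\mathbb E\,d(i,W)\le\rho\,\mathbb E\,d(i,B)+\mathbb E\,\psi(Y)+\xi D.\tag{8}$$

Step 2 gives $\mathbb E\,\psi(Y)=\mathbb E\,\psi(X)$. Combining (7) and (8) and multiplying by $n$ yields
$$\mathrm{SC}(W)\le(\rho^2+2\rho)\,\mathrm{SC}(B)+2\xi nD.$$
The triangle inequality gives $nD\le\mathrm{SC}(W)+\mathrm{SC}(B)$. Rearranging completes the proof. ∎

Let $\mathrm{QV}_\delta$ denote the rule whose kernel is uniform on $[0,\sqrt{2\delta}]$. For this kernel, $\xi=\sqrt{2\delta}$.

**Corollary 1.** *For $0<\delta\le1/100$,*
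$$\mathrm{OPT}(\delta)\le3+\frac{8\sqrt{2\delta}}{1-2\sqrt{2\delta}}\le3+16\sqrt\delta .$$

Suppose instead that all errors come from one set of $\delta n$ voters. Then the proof gives $\xi=\varepsilon+\delta$ for every kernel, and the distortion is $3+O(\delta)$. The square root arises because different voters can err on different pairs.

The fixed-point theorem is not an obstacle to computation. The following is proved in Appendix A.

**Proposition 1.** *For the kernel of $\mathrm{QV}_\delta$ and any $\eta>0$, a candidate satisfying Theorem 1 with $\xi+\eta$ in place of $\xi$ can be found deterministically with $\mathrm{poly}(n,m,1/\delta,1/\eta)$ arithmetic operations.*

## 4 Lower Bound on the Metric Distortion of Every Deterministic Rule

**Theorem 2.** *For every $\delta\in(0,1)$, $\mathrm{OPT}(\delta)\ge3+\sqrt\delta/5$.*

### 4.1 The construction

We first recall the biased metrics of [CR22, CRWW24].

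**Lemma 2.** *Fix a profile, candidates $W$ and $B$, and $x\in[0,1]^{\mathcal A}$ with $x_B=0$. Put*
$$R_i=\max_{c\succeq_ic'}(x_c-x_{c'}),\qquad L_i=\min_{c:\,W\succeq_ic}x_c .$$
*If $\mathbb E_iL_i-\mathbb E_iR_i\ge\Gamma>0$, then $W$ has cost ratio at least $3+2\Gamma$ in some consistent metric.*

*Proof.* Set $d(i,c)=R_i/2+\min_{c':\,c\succeq_ic'}x_{c'}$. These distances are consistent with $\succ_i$ and satisfy
$$\max\{R_i/2,\ x_c-R_i/2\}\le d(i,c)\le R_i/2+x_c .$$
Hence, for all voters $i,i'$ and candidates $c,c'$,
$$d(i,c')+d(i',c')+d(i',c)\ge\frac{R_i}2+\frac{R_{i'}}2+x_c-\frac{R_{i'}}2\ge d(i,c).$$
Every edge of the complete voter–candidate bipartite graph is therefore a shortest path, and shortest paths extend $d$ to a metric.

Now $d(i,B)=R_i/2$ and $d(i,W)=R_i/2+L_i$. Thus $\mathrm{SC}(W)-3\,\mathrm{SC}(B)\ge n\Gamma\ge2\Gamma\,\mathrm{SC}(B)$, where the last step uses $R_i\le1$. ∎

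Fix $r\ge2$. There are $4r$ candidates, in groups $G_j=\{c_{j,1},c_{j,2},c_{j,3},c_{j,4}\}$ for $j\in\mathbb Z_r$. For $s\in\mathbb Z_r$, the *base order* with start $s$ is
$$G_s\succ G_{s-1}\succ\dots\succ G_{s+1},$$
with $c_{j,4}\succ c_{j,3}\succ c_{j,2}\succ c_{j,1}$ inside each group.

A *state* is a vector $h\in\{0,1,2,3,4\}^{\mathbb Z_r}$. Group $j$ is *active* if $h_j\ne0$, and candidate $c_{j,\ell}$ is *lifted* if $\ell\le h_j$. The ranking $\sigma(s,h)$ lists the lifted candidates in base order, followed by all other candidates in base order.

We identify a distribution over pairs $(s,h)$ that has rational probabilities with a finite electorate. Let
$$K_j=\{c_{j-1,4},\,c_{j,1},\,c_{j,2},\,c_{j,3}\}.$$
The sets $K_j$ partition the candidates.

**Lemma 3.** *Fix $j$ and $\tau,\alpha\in(0,1]$. Suppose that voters rank by $\sigma(s,h)$, that $s$ is uniform, and that for $\ell=1,\dots,4$:*

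- *(a) $\mathbb P[h_{j'}=\ell]\le\tau\ell/10$ for every group $j'$;*
- *(b) $\mathbb P[h_j=\ell\text{ and no other group is active}]\ge\alpha\tau\ell/10$.*

*Suppose also that $\Gamma:=\tau(5\alpha-4)/10-1/r>0$. Then every $W\in K_j$ has cost ratio at least $3+2\Gamma$ in some consistent metric.*

*Proof.* We verify the hypothesis of Lemma 2.

**Case 1: $W=c_{j,\ell}$ with $\ell\le3$.** Take $B=c_{j,\ell+1}$, with $x_B=0$ and $x_c=1$ for all $c\ne B$.

We have $L_i=1$ unless $W\succ_iB$, which happens exactly when $h_j=\ell$. So (a) gives $\mathbb E L_i\ge1-\tau\ell/10$.

If $h_j=\ell+1$ and no other group is active, then $B$ is ranked first and $R_i=0$. So (b) gives $\mathbb E R_i\le1-\alpha\tau(\ell+1)/10$. Since $\alpha\le1$,
$$\mathbb EL_i-\mathbb ER_i\ge\frac{\tau(\alpha(\ell+1)-\ell)}{10}\ge\frac{\tau(5\alpha-4)}{10}\ge\Gamma.$$

**Case 2: $W=c_{j-1,4}$.** Take $B=c_{j,1}$, with $x_B=0$, $x_c=1/2$ on the rest of $G_j$, and $x_c=1$ outside $G_j$.

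If $s\ne j-1$, then $G_j$ precedes $G_{j-1}$ in the base order. If also $h_{j-1}\ne4$, then $W$ is not lifted, so it is ranked below all of $G_j$ and $L_i=1$. Hence $\mathbb EL_i\ge1-4\tau/10-1/r$.

If $j$ is the only active group, then only members of $G_j$ can precede $B$, so $R_i\le1/2$. Summing (b) over $\ell$ shows that this event has probability at least $\alpha\tau$. Hence $\mathbb ER_i\le1-\alpha\tau/2$, and again $\mathbb EL_i-\mathbb ER_i\ge\Gamma$. ∎

### 4.2 Proof of Theorem 2

Choose a rational $\tau\in(0,\sqrt\delta]$ and an integer $r>10/\tau$. Let $s$ be uniform. Let the coordinates of $h$ be independent of $s$ and of each other, with $\mathbb P[h_j=\ell]=\tau\ell/10$ for $\ell=1,\dots,4$. Each group is then active with probability $\tau$. Voters report $\sigma(s,h)$.

Let $W$ be the winner of a given deterministic rule on this profile, and let $j$ satisfy $W\in K_j$. Define each voter's *true* ranking as follows. If group $j$ is inactive in her state, it is her reported ranking. Otherwise it is $\sigma(s,h')$, where $h'_j=h_j$ and all other coordinates of $h'$ are zero.

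The true rankings satisfy the hypotheses of Lemma 3 with $\alpha=1$. So some metric $d$ consistent with them gives $W$ cost ratio at least $3+\tau/5-2/r$.

It remains to show that the reported profile is $(1,\delta)$-accurate for $d$. A voter can be counted in Definition 1 only for a pair on which her two rankings disagree. Fix a pair and condition on $s$. Disagreement requires group $j$ to be active, and there are three cases.

- If both candidates are in $G_j$, the rankings agree.
- If exactly one is in $G_j$, disagreement requires the other to be lifted.
- If neither is in $G_j$, disagreement requires the one that is lower in the base order to be lifted.

So disagreement requires both $j$ and one specified other group to be active. This has probability $\tau^2\le\delta$. Letting $r\to\infty$ and $\tau\to\sqrt\delta$ proves the theorem. ∎

## 5 Metric Distortion of Quantile Veto Under Probabilistic Voting

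For $0<\delta\le1/100$, define
$$\beta(\rho,\delta)=\frac{\rho^2+2\rho+2\sqrt{2\delta}}{1-2\sqrt{2\delta}} .$$

**Theorem 3.** *Suppose $\rho\ge1$ and $g(1/\rho)\le\delta/3$. The winner of $\mathrm{QV}_\delta$ has cost ratio at most $\beta(\rho,\delta)$ with probability at least $1-m^2e^{-\delta n/11}$. If $\delta n\ge4$, then also*
$$\mathrm{dist}^{(g)}(\mathrm{QV}_\delta,n,m)\le\beta(\rho,\delta)+90\,m^2\delta^{-2}e^{-\delta n/11}.$$

*Proof.* Let $Z$ be the winner's cost ratio, and take any $\lambda\ge1$ with $g(1/\lambda)\le\delta$. For a fixed pair, the count in the definition of $(\lambda,\delta)$-accuracy is a sum of $n$ independent Bernoulli variables. Each has mean at most $g(1/\lambda)$. Theorem 1, the Chernoff bound and a union bound over pairs give
$$\mathbb P[Z>\beta(\lambda,\delta)]\le m^2\left(\frac{e\,g(1/\lambda)}{\delta}\right)^{\delta n}.\tag{9}$$
Put $\kappa=m^2(e/3)^{\delta n}\le m^2e^{-\delta n/11}$. Taking $\lambda=\rho$ gives $\mathbb P[Z>\beta(\rho,\delta)]\le\kappa$, which is the first claim.

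For the second claim, note that $\beta(\lambda,\delta)\le5\lambda^2$. Let $\lambda_0=3/\delta$. For $\lambda\ge\lambda_0$, inequalities (1) and (9) give $\mathbb P[Z>5\lambda^2]\le\kappa(\lambda_0/\lambda)^4$. Integrating the tail,
$$\mathbb EZ\le\beta(\rho,\delta)+5\lambda_0^2\kappa+\int_{\lambda_0}^\infty10\lambda\,\kappa\,(\lambda_0/\lambda)^4\,d\lambda=\beta(\rho,\delta)+10\lambda_0^2\kappa .\qquad∎$$

**Theorem 4.** *Let $g(r)=1/(1+r^{-\theta})$ with $\theta\ge10$.*

1. *Let $\delta=\theta^{-2}$. For all $m$ and all $n\ge11\theta^2\ln(90m^2\theta^5)$,*
$$\mathrm{dist}^{(g)}(\mathrm{QV}_\delta,n,m)\le3+\frac{8\ln\theta+O(1)}{\theta},$$
*where the implied constant is absolute. The winner's cost ratio satisfies the same bound with probability at least $1-m^2e^{-n/(11\theta^2)}$.*
2. *For every rule, even a randomized one, and all large $n$, there is a two-candidate instance on which the cost ratio is at least $3-(2\ln\theta+4)/\theta$ with probability at least $1/3$.*

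*Proof.* For part 1, take $\rho=(3\theta^2)^{1/\theta}$, so that $g(1/\rho)\le\rho^{-\theta}=\delta/3$. Then $\rho=1+(2\ln\theta+O(1))/\theta$ and $\beta(\rho,\delta)=3+(8\ln\theta+O(1))/\theta$. By the assumption on $n$, the additive term in Theorem 3 is at most $1/\theta$.

Part 2 uses the two-candidate geometry of [GS24]. Define $x\in(1/2,1)$ by $x/(1-x)=\theta^{1/\theta}$, and let $a=\theta/(\theta+1)$. Put one candidate at $0$ and the other at $1$ on the line. Place each voter independently at $x$ with probability $1/(2a)$, and at $0$ otherwise.

A voter at $x$ prefers the candidate at $1$ with probability $a$, and a voter at $0$ never does. The votes are thus independent fair coins, whichever candidate is placed at $1$. For one of the two placements, the rule therefore selects the candidate at $1$ with probability at least $1/2$. That candidate's cost ratio converges in probability to
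$$\frac{2a}{x}-1=\frac{2\theta}{\theta+1}\big(1+\theta^{-1/\theta}\big)-1>3-\frac{2\ln\theta+4}{\theta}.$$
For large $n$, averaging over the voter locations gives a fixed instance as claimed. ∎

## 6 Metric Distortion of $k$-Tournament Rules

### 6.1 Upper bound on the metric distortion of $k$-tournament rules

We use a polynomial kernel, constructed in Appendix B.

**Lemma 4.** *For every integer $t\ge1$, there is a polynomial kernel of degree $2t-2$ with mean at most $\sin^2\frac{\pi}{2t+2}$ and height at most $t^2$.*

**Theorem 5.** *For $k\ge6$ and $0\le\delta\le1/100$,*
$$\mathrm{OPT}_k(\delta)\le3+\frac{160}{k^2}+56\sqrt\delta .$$

*Proof.* Use the kernel of Lemma 4 with $t=\min\{\lfloor k/2\rfloor,\lfloor\delta^{-1/4}\rfloor\}$, omitting the second term if $\delta=0$. Then $t\ge3$.

The polynomial $\Phi$ has degree $2t-1\le k-1$, and $P_i(c)$ is a linear combination of the indicators $\mathbb I[c'\succ_ic]$. So the averages of (2) and (3) over voters are determined by the fractions of voters who rank $c$ last in sets of at most $k$ candidates. The corresponding averages for $Y_q$ are determined by the fractions who rank $c$ first in such sets. Definition 4 uses only these averages, so Quantile Veto is a $k$-tournament rule.

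We have $H\delta\le\sqrt\delta\le0.1$ and $\varepsilon\le\sin^2(\pi/8)<0.15$, so $\xi\le1/4$. Moreover,
$$\varepsilon\le\frac{\pi^2}{(2t+2)^2}\le\frac{\pi^2}{k^2}+\frac{\pi^2}{4}\sqrt\delta .$$
Theorem 1 bounds the distortion by $3+8\xi/(1-2\xi)\le3+16\xi$, and the claim follows. ∎

### 6.2 Lower bound on the metric distortion of $k$-tournament rules

The next lemma is proved in Appendix C.

**Lemma 5.** *For every $k\ge2$, there are finitely supported distributions $\zeta$ on $[1/(10k^2),1]$ and $\zeta'$ on $[0,1]$ that have the same first $k$ moments and satisfy $\zeta'(\{0\})\ge9/10$. Their atoms and probabilities can be taken rational.*

**Theorem 6.** *For every $k\ge2$, $\mathrm{OPT}_k(0)\ge3+1/(100k^2)$.*

*Proof.* Put $\tau=\big(\sum_y\zeta(y)/y\big)^{-1}$, so that $1/(10k^2)\le\tau\le1$. Fix $r>20/\tau$, and define an electorate $\Pi$ on the candidates of Section 4.1 as follows.

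1. Draw $s$ uniformly, independently of everything else.
2. Draw a rate $y$ from the support of $\zeta$ with probability $\tau\zeta(y)/y$.
3. Given $y$, draw the $h_j$ independently, with $\mathbb P[h_j=\ell\mid y]=y\ell/10$ for $\ell=1,\dots,4$.

Each group is active with probability $\mathbb E\,y=\tau$. Conditional on a particular group being active, the rate has distribution $\zeta$.

For each $j$, define a second electorate $\Pi_j$. With probability $1-\tau$, sample from $\Pi$ conditional on $h_j=0$. With probability $\tau$, draw $s$ uniformly, set $h_j=\ell$ with probability $\ell/10$, and generate the other coordinates as in step 3 using an independent rate $y\sim\zeta'$. Replacing $\zeta'$ by $\zeta$ in this description gives exactly $\Pi$.

Given $y$, the probability of any assignment of states to at most $k$ groups other than $j$ is a polynomial in $y$ of degree at most $k$. So by Lemma 5, the joint distribution of $s$, $h_j$ and any $k$ or fewer other coordinates is the same under $\Pi_j$ and $\Pi$. The ranking of a set of candidates depends only on $s$ and the states of their groups. Hence $\Pi,\Pi_1,\dots,\Pi_r$ induce the same distribution of rankings on every set of at most $k$ candidates.

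Realize these electorates with a common number of voters. A deterministic $k$-tournament rule selects the same winner $W$ in all of them. Choose $j$ with $W\in K_j$.

The electorate $\Pi_j$ satisfies (a) of Lemma 3 because its one-coordinate marginals equal those of $\Pi$. It satisfies (b) with $\alpha=9/10$ because $\zeta'(\{0\})\ge9/10$. So $W$ has cost ratio at least $3+\tau/10-2/r$ in a metric consistent with $\Pi_j$. Letting $r\to\infty$ completes the proof. ∎

Since $\mathrm{OPT}_k(\delta)\ge\max\{\mathrm{OPT}_k(0),\mathrm{OPT}(\delta)\}$, Theorems 2, 5 and 6 together give
$$\mathrm{OPT}_k(\delta)=3+\Theta\big(1/k^2+\sqrt\delta\big)\qquad\text{for }k\ge6,\ 0\le\delta\le1/100 .$$

## 7 Discussion and Future Work

The failure of Plurality Veto under probabilistic voting comes from reading rankings at their extremes. Reading them at a small quantile restores distortion 3 in the limit of vanishing noise, with no dependence on the number of candidates. Our lower bounds show that the remaining loss is necessary, both for inaccurate rankings and for $k$-wise information.

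**Future Work.** The errors in Theorem 2 are not generated by a function of distance ratios, so the theorem does not rule out distortion below 3 under the PL model. It remains open whether the two-candidate bound of [GS24] can be attained for every $m$ and $\theta$. Our kernel is also tuned to an upper bound on the noise. Is there one rule with distortion $3+O(\sqrt\delta)$ for all $\delta$ simultaneously? Finally, the price of noise for the expected distortion of randomized rules remains to be determined.

## Appendix A: Proof of Proposition 1

**Step 1.** Run multiplicative weights [FS97] with the candidates as experts. When it plays the lottery $p^t$, give candidate $c$ the gain $\mathbb P[c\succ_iX_{p^t}]\in[0,1]$. By (4), the algorithm gains at most $\varepsilon$ in each round. After $O(\eta^{-2}\log m)$ rounds its average regret is at most $\eta$, so every candidate has average gain at most $\varepsilon+\eta$.

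Let $X=X_{p^t}$ for a uniformly random round $t$, and let $\bar p$ be the average of the $p^t$. Then $\mathbb P[c\succ_iX]\le\varepsilon+\eta$ and $\mathbb P[X=c\mid i]\le H\bar p_c$ for every $c$. So (7) holds with an additional term $\eta D$. Let $\mu$ be the distribution of $X$.

**Step 2.** For $q\ge0$ with $\sum_cq_c\le1$, put
$$Q_i(c)=\sum_{c':\,c\succ_ic'}q_{c'},\qquad v_c(q)=\mathbb E_i\big[\Phi(Q_i(c)+q_c)-\Phi(Q_i(c))\big].$$
Since $\sum_cv_c(q)=\Phi(\sum_cq_c)\le1$, some $c$ has $v_c(q)\le\mu_c$. Start from $q=0$, and repeat the following $N=\lceil mH/\eta\rceil$ times: choose such a $c$ and add $1/N$ to $q_c$.

Each update raises $v_c$ by at most $H/N$. It raises no other coordinate of $v$, because $\Phi$ is concave for the uniform kernel. So $v_c\le\mu_c+H/N$ holds for all $c$ throughout. At the end, $q$ is a lottery and $v(q)$ is the distribution of $Y_q$. As $0\le\psi\le D$, we obtain $\mathbb E\,\psi(Y_q)\le\mathbb E\,\psi(X)+\eta D$.

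Step 3 is unchanged. The proof of Theorem 1 now applies with total error term $2(\xi+\eta)D$. ∎

## Appendix B: Proof of Lemma 4

Let $\Lambda_0,\Lambda_1,\dots$ be the Legendre polynomials, normalized to be orthonormal for $dx/2$ on $[-1,1]$. They satisfy the standard relations
$$|\Lambda_j|\le\sqrt{2j+1},\qquad x\Lambda_j=a_{j+1}\Lambda_{j+1}+a_j\Lambda_{j-1},$$
where $a_0=0$ and $a_j=j/\sqrt{4j^2-1}\ge1/2$ for $j\ge1$.

Choose positive numbers $b_0,\dots,b_{t-1}$ with $b_j$ proportional to $\sin\frac{(j+1)\pi}{t+1}$ and $\sum_jb_j^2=1$. Define
$$\phi(u)=\Big(\sum_{j=0}^{t-1}b_j\Lambda_j(1-2u)\Big)^2 .$$
Orthonormality gives $\int_0^1\phi=1$. The Cauchy–Schwarz inequality gives $\phi\le\sum_{j<t}(2j+1)=t^2$.

With $b_{-1}=b_t=0$, we have $b_{j-1}+b_{j+1}=2b_j\cos\frac{\pi}{t+1}$. Multiplying by $b_j$ and summing shows that $\sum_{j=1}^{t-1}b_{j-1}b_j=\cos\frac{\pi}{t+1}$. Therefore
$$1-2\varepsilon=\int_0^1(1-2u)\phi(u)\,du=2\sum_{j=1}^{t-1}a_jb_{j-1}b_j\ge\cos\frac{\pi}{t+1}.$$
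This is equivalent to $\varepsilon\le\sin^2\frac{\pi}{2t+2}$. ∎

## Appendix C: Proof of Lemma 5

Let $z=1/(10k^2)$, let $T_k$ be the Chebyshev polynomial of degree $k$, and put
$$S(y)=T_k\Big(\frac{1+z-2y}{1-z}\Big).$$
There are points $z=y_0<\dots<y_k=1$ with $S(y_j)=(-1)^j$. By Lagrange interpolation, every polynomial $f$ of degree at most $k$ satisfies
$$f(0)=\sum_{j=0}^k\omega_jf(y_j),\qquad\text{where }\ \omega_j=\prod_{l\ne j}\frac{y_l}{y_l-y_j}.\tag{10}$$
The sign of $\omega_j$ is $(-1)^j$. Taking $f=1$ gives $\sum_j\omega_j=1$. Taking $f=S$ gives
$$\sum_j|\omega_j|=T_k\Big(\frac{1+z}{1-z}\Big)=\cosh\big(2k\operatorname{artanh}\sqrt z\big).$$
Since $z\le1/40$, we have $2k\operatorname{artanh}\sqrt z\le2k\sqrt z/(1-z)<0.65$. Hence $\sum_j|\omega_j|<\cosh(0.65)<11/9$.

Move the $y_j$ to nearby rational points of $[z,1]$ and recompute the $\omega_j$. Identity (10) still holds, the $\omega_j$ are now rational, and the strict bound $\sum_j|\omega_j|<11/9$ persists by continuity.

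Let $M$ be the sum of the positive $\omega_j$, so that $M=(1+\sum_j|\omega_j|)/2<10/9$. Let $\zeta$ put mass $\omega_j/M$ on each $y_j$ with $\omega_j>0$. Let $\zeta'$ put mass $1/M$ on $0$ and mass $|\omega_j|/M$ on each $y_j$ with $\omega_j<0$. By (10), these are probability distributions with the same first $k$ moments, and $\zeta'(\{0\})=1/M>9/10$. ∎
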